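# The exact minimax risk of learning Lipschitz operators from Gaussian inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor 1+o(1), the minimax L² risk of estimating a Lipschitz map between Hilbert spaces from n noisy values at Gaussian inputs. One formula, written in terms of small-ball distributions, covers algebraic, stretched-exponential, exponential and faster decay of the covariance spectrum. For Brownian inputs and infinite-dimensional outputs, the risk over bounded 1-Lipschitz maps is (π/2+o(1))/log n. For eigenvalues exp(−τj^ω) we find the exact constant in the exponent, and also the prefactor. For Gaussian measures and L² loss, this answers a question of Adcock, Maier and Parhi and closes their gap for 0<ω<1.

## 1. The problem and previous work

Let μ be the law of X=(√λ_i ξ_i)_{i≥1} in ℓ², where the ξ_i are independent standard normals and λ_1≥λ_2≥…>0 are known. Let 𝒴 be a separable Hilbert space of dimension q∈{1,2,…,∞}. For fixed B,L>0, let 𝓕 be the class of L-Lipschitz maps F:ℓ²→𝒴 with sup|F|≤B. We observe

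$$(X_j,\;Y_j=F(X_j)+E_j),\qquad j=1,\dots,n .$$

The X_j are i.i.d. with law μ. The errors E_j are i.i.d. N(0,Υ) and independent of the X_j. The operator Υ is trace class, with eigenvalues υ_1≥υ_2≥…. Writing ‖·‖ for the L²(μ) norm, the minimax risk is

$$R_n=\inf_{\hat F}\sup_{F\in\mathcal F}\mathbb E\|\hat F-F\| .$$

Polynomial rates are impossible in problems of this kind. See Mas [8] for pointwise risk and Kovachki, Lanthaler and Mhaskar [7] for sampling widths. Adcock, Griebel and Maier [1] computed the widths of a larger class, the Gaussian Sobolev ball. Bizeul and Klartag [3] obtained rates up to constants in high finite dimension.

The best results I know for R_n are the following.

* **Exponential spectra**, λ_j=exp(−τj^ω). Adcock, Maier and Parhi [2] proved −log R_n ≍ (log n)^{ω/(ω+1)} for ω≥1. They state as an open problem the exact constant in this relation, their C₂. For ω<1 their two bounds have different exponents, ω/(ω+1) and 1/2.
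* **Algebraic spectra**, λ_j≍j^{−τ} with τ>1. For λ_j=j^{−τ}, the bounds in [2] are exp(−C√log n) ≲ R_n ≲ (log n/log log n)^{−(τ−1)/2}. The recent preprint [11] determines the order of R_n for Gaussian or uniform coordinates and every q. I have seen only excerpts of it. Its hypothesis λ_j≍j^{−τ} determines the risk only up to constant factors. I claim no novelty for the exponents in the algebraic case.

The new result here is an asymptotic equivalent of R_n in all these regimes. It is an analogue of Pinsker's theorem [9] for the Lipschitz class, which is not an ellipsoid.

Our formula has a parallel in the work of Ferraty, Mas and Vieu [5]. In infinite dimension there is no reference density, so they work with the one-dimensional law of a distance. They obtain exact constants for the pointwise error of a kernel estimator from integrals of a radial kernel against that law. We show that integrals of the same kind determine the global risk of the best possible estimator. Both halves of our proof are radial: the upper bound penalises one squared norm, and the lower bound uses one radial kernel as a covariance. No theorem of [5] is needed.

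## 2. Results

For bounded weights p_i≥0 put |x|_p²=∑p_i x_i². Let Φ_p(h)=P(|X−X′|_p≤h) be the small-ball function, where X′ is an independent copy of X. Define

$$\mathcal S(T,p)=-\int_0^1\log\Big(\int_0^\infty e^{-Th^2/(1-s^2)}\,d\Phi_p(h)\Big)\,ds .$$

Gaussian integration gives

$$\mathcal S(T,p)=\sum_i G(T\lambda_ip_i),\qquad G(t)=\frac12\int_0^1\log\Big(1+\frac{4t}{1-s^2}\Big)ds .$$

Set

$$S_\infty(T)=\mathcal S(T,(1,1,\dots)),\qquad S_q(T)=\max_{\sum p_i=q}\mathcal S(T,p)\quad(q<\infty).$$

We make two assumptions.

**(D)** For some a>1 and C₀, we have λ_j≤C₀(i/j)^aλ_i whenever i≤j.

**(N)** If q<∞, then Υ is invertible. If q=∞, then either log(1/υ_j)=o(j) or log(1/λ_j)=o(j). In the last case Υ is arbitrary and may be zero.

All the spectra in Section 1 satisfy (D). Under (D), the function S_q is finite, concave and increasing.

**Theorem 1.** *Assume (D) and (N), and let T_n solve S_q(T_n)+log T_n=log n. Then*

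$$R_n\sim L\,T_n^{-1/2}.$$

*The upper bound is attained by linear projection estimators, also in root mean square. The lower bound holds for every fixed or random design independent of the errors.*

*Moreover, if q=1, the Kolmogorov n-width of 𝓕 in L²(μ) is asymptotic to LT^{−1/2}, where S_1(T)=log n.*

In particular, optimising over the sampling law, as in [2], does not change the asymptotic risk.

**Corollary 2 (algebraic spectra).** *Assume (N) and λ_j∼bj^{−τ} with τ>1. Then*

$$R_n\sim\begin{cases}L\sqrt b\,\big(A_\tau/\log n\big)^{\tau/2},&q=\infty,\\[2pt] L\sqrt{qb(\tau+1)I_\tau^{\tau}}\;(\log n)^{-(\tau+1)/2},&q<\infty,\end{cases}$$

*where*

$$A_\tau=\frac{4^{1/\tau-1}\pi^{3/2}\,\Gamma(1-1/\tau)}{\sin(\pi/\tau)\,\Gamma(3/2-1/\tau)},\qquad I_\tau=\int_0^\infty G'(t)^{1+1/\tau}dt .$$

Brownian motion in L²[0,1] has τ=2 and b=π^{−2}, and A₂=π²/2. For q=∞ this gives R_n∼πL/(2 log n).

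**Corollary 3 (rapidly decaying spectra).** *Assume (N), and suppose λ_{⌈(1+η)j⌉}/λ_j→0 for every η>0. Let*

$$h_n=\max_{k\ge1}\Big(\frac{\sqrt{\lambda_1\cdots\lambda_k}}{n}\Big)^{1/(k+2)},$$

*and let k_n be a maximiser. Then R_n∼eLh_n if q=∞, and R_n∼eLh_n√(q/k_n) if q<∞.*

*In particular, for λ_j=exp(−τj^ω) and all τ,ω>0,*

$$-\log R_n\sim(\tau/2)^{1/(\omega+1)}\big((1+1/\omega)\log n\big)^{\omega/(\omega+1)}.\tag{1}$$

*For λ_j=e^{−τj},*

$$R_n\sim L\,e^{1+3\tau/4}\,e^{-\sqrt{\tau\log n}}\times\begin{cases}1,&q=\infty,\\ (q/2)^{1/2}(\tau/\log n)^{1/4},&q<\infty.\end{cases}$$

*Formula (1) also holds for the optimal fixed design and, when q=∞, for every Υ.*

Dividing the responses by L, we assume from now on that L=1. Constants C do not depend on T, n or F.

## 3. The function G and the effective dimension

For t>0 put u=√(1+4t), N=(u−1)/2 and β=log(1+1/N). Then t=N(N+1) and

$$G'(t)=\int_0^1\frac{2\,ds}{u^2-s^2}=\frac\beta u .$$

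Since dt=u dN, we get G(t)=(N+1)log(N+1)−N log N. This is the entropy of the geometric law π_t(ℓ)=N^ℓ/(N+1)^{ℓ+1}, ℓ≥0, familiar as the thermal state of a harmonic oscillator. This law has mean N and variance t, and

$$-\log\pi_t(\ell)=G(t)+\beta(\ell-N).\tag{2}$$

Put g(t)=tG′(t)=∫₀¹2t(1−s²+4t)^{−1}ds. The formulas above give the following facts.

* G′ is a decreasing bijection of (0,∞). We write ψ for its inverse.
* g increases from 0 to 1/2. Hence G(ct)≥G(t)+g(t)log c for c≥1.
* G(t)−½log t decreases to 1.
* For each θ∈(0,1), we have g(t)≤G(t)≤C_θt^θ and β²t≤C_θ min(1,t^θ).

Our upper and lower bounds match because the same law π_t appears in two spectral problems.

**Lemma 4.** *Let γ be the standard normal law on ℝ.*

*(a) The quadratic form G′(t)∫f′²dγ+g(t)∫(ξ²−1)f²dγ on L²(γ) has eigenvalues −log π_t(ℓ)−G(t)+g(t), ℓ≥0.*

*(b) The integral operator on L²(γ) with kernel exp(−t(ξ−ξ′)²/2) has eigenvalues π_t(ℓ), ℓ≥0.*

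*Proof.* (a) Multiply f by the square root of the normal density. The associated operator becomes G′(t)(−∂²+u²ξ²/4−1/2−t). This harmonic oscillator has eigenvalues

$$G'(t)\big(u(\ell+\tfrac12)-\tfrac12-t\big)=\beta(\ell-N)+g(t).$$

Now use (2).

(b) This is the classical Mehler expansion [10, §4.3.1]. It gives the eigenvalues (2/(u+1))·((u−1)/(u+1))^ℓ=π_t(ℓ). ∎

**The optimal weights.** Fix T and write S=S_q(T). If q=∞, let p_i=1 and t_i=Tλ_i.

If q<∞, put t_i=ψ(z/λ_i) for a parameter z>0. Since G′(t)≤Ct^{−1/2}, we have ψ(y)≤Cy^{−2}. So ∑t_i/λ_i is finite, and it decreases continuously from ∞ to 0 as z increases. Choose z so that this sum equals qT, and put p_i=t_i/(Tλ_i). Then ∑p_i=q. These weights are optimal, because concavity gives

$$G(T\lambda_ip_i')\le G(t_i)+Tz(p_i'-p_i)\qquad\text{for all }p_i'\ge0.$$

In both cases S=∑G(t_i). Define

$$m=\sum_i g(t_i),\qquad d=\min\{i:t_i<1\}.$$

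For q<∞ the definitions give

$$\lambda_iG'(t_i)=z=\frac m{qT},\qquad p_i=\frac{q\,g(t_i)}m\le\frac q{2m}.\tag{3}$$

In both cases p_i is nonincreasing, so (D) implies

$$t_j\le C_0(i/j)^at_i\qquad(i\le j).\tag{4}$$

Fix θ∈(1/a,1) for the rest of the paper.

**Lemma 5.** *As T→∞, we have d→∞ and m≍d. Moreover, for integers K≥1 and D≥d,*

$$\sum_{i>Kd}t_i^\theta\le CK^{1-a\theta}d,\qquad \max_{i<d}\frac{\lambda_i}{t_i}\le\frac{Cd}T,\qquad \sum_{i\ge D}\lambda_i\le\frac{Cd^{1+a}D^{1-a}}T .$$

*Proof.* The first inequality follows from (4) and t_d<1. It yields (d−1)g(1)≤m≤Cd.

If q=∞, then λ_d<1/T. If q<∞, then (3) gives λ_d≤m/(qTG′(1)). Thus λ_d≤Cd/T in both cases. This forces d→∞, and together with (D) it gives the third inequality.

Finally, λ_i/t_i=1/(Tp_i). For i<d, either p_i=1 or p_i≥qg(1)/m. This gives the second inequality. ∎

We prove Theorem 1 in a slightly stronger form: R_n∼T^{−1/2} for every sequence T=T(n)→∞ such that

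$$\log n=S+\log T+o(d).\tag{5}$$

## 4. The upper bound

As in [1], we use that a Lipschitz map has bounded Dirichlet energy. The additional step is a radial penalty, which costs a Lipschitz map almost nothing but reduces the number of low eigenvalues.

**Proposition 6.** *Fix δ∈(0,1/4). There is c_δ>0 such that, for large T, some subspace W⊂L²(μ) has dim W≤exp(S−c_δd) and satisfies*

$$\operatorname{dist}^2(F,W\otimes\mathcal Y)\le\frac{1+o(1)}{(1-2\delta)T}$$

*uniformly over 1-Lipschitz maps F.*

*Proof.* **Step 1: truncation.** Let D=⌈d^{(a+2)/(a−1)}⌉. Replacing F(x) by F(x_1,…,x_D,0,…) changes it in squared norm by at most ∑_{i>D}λ_i≤C/(dT). So we may assume that F is a function on ℝ^D, with the marginal measure μ_D.

Almost everywhere,

$$\sum_{i\le D}\lambda_iG'(t_i)\,|\partial_iF|^2\le m/T.\tag{6}$$

For q=∞ this holds because |∂_iF|≤1 and λ_iG′(t_i)=g(t_i)/T. For q<∞ it follows from (3), since the Jacobian has rank at most q and norm at most 1.

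**Step 2: a coarse partition.** For i<d, divide the ξ_i-axis into ⌊√t_i⌋ intervals on which arctan has equal increments. The resulting product partition has M₀ cells. Since G(t)≥1+½log t,

$$M_0\le e^{S-d+1}.$$

Let Π denote conditional expectation given the cell. Let X* be a conditionally independent copy of X given its cell. For i<d the mean value theorem gives

$$|\xi_i-\xi_i^*|\le 2\pi t_i^{-1/2}\big(1+\xi_i^2+(\xi_i^*)^2\big).$$

Both variables are standard normal. By Minkowski's inequality and Lemma 5,

$$\big(\mathbb E|X-X^*|^4\big)^{1/2}\le C\sum_{i<d}\frac{\lambda_i}{t_i}+C\sum_{i\ge d}\lambda_i\le\frac{Cd^2}T.\tag{7}$$

Since (F−ΠF)(X)=E[F(X)−F(X*) | X], it follows that ‖F−ΠF‖²_{L⁴}≤Cd²/T.

**Step 3: the radial penalty.** Put

$$V=\sum_{i\le D}g(t_i)(\xi_i^2-1),\qquad U=(V-\delta m)_+ .$$

For 0≤x≤1/4 we have log E e^{x(ξ²−1)}≤2x². Since g≤1/2, this gives E e^{δV/2}≤e^{δ²m/4}. Using y₊²≤8δ^{−2}e^{δy/2}, we obtain EU²≤8δ^{−2}e^{−δ²m/4}. By Cauchy–Schwarz and Step 2,

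$$\int U\,|F-\Pi F|^2d\mu\le Ce^{-\delta^2m/8}\,d^2/T=o(1/T).\tag{8}$$

**Step 4: the subspace.** On the Sobolev space W^{1,2}(μ_D) define the quadratic forms

$$\mathcal E(f)=\sum_{i\le D}\lambda_iG'(t_i)\int(\partial_if)^2,\qquad \mathcal H(f)=\mathcal E(f)+\int Vf^2,\qquad \mathcal A(f)=\mathcal E(f)+\int U(f-\Pi f)^2 ,$$

where the integrals are with respect to μ_D.

We use two standard facts: this Sobolev space embeds compactly in L²(μ_D), and multiplication by |x| maps it boundedly into L²(μ_D). Hence, for fixed T, the quantity 𝒜(f)+‖f‖² is equivalent to the squared Sobolev norm. So 𝒜 is a closed nonnegative form with discrete spectrum.

Let W be the span of its eigenfunctions with eigenvalue at most (1−2δ)m. Then dist²(f,W)≤𝒜(f)/((1−2δ)m). Sum this inequality over the coordinates of F in an orthonormal basis of 𝒴. By (6) and (8), we obtain the stated error bound.

**Step 5: its dimension.** The form ℋ is a sum of one-dimensional forms of the type in Lemma 4(a). Its eigenvalues are therefore indexed by ℓ∈ℕ₀^D and equal

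$$-\log\pi(\ell)-\sum_{i\le D}\big(G(t_i)-g(t_i)\big)\ \ge\ -\log\pi(\ell)-S+m,\qquad \pi(\ell)=\prod_{i\le D}\pi_{t_i}(\ell_i).$$

An eigenvalue at most (1−δ)m thus has π(ℓ)≥e^{−S+δm}. Since π is a probability distribution, there are at most e^{S−δm} such eigenvalues.

For f∈W∩ker Π, the inequality V≤U+δm gives

$$\mathcal H(f)\le\mathcal A(f)+\delta m\|f\|^2\le(1-\delta)m\|f\|^2 .$$

By the min–max principle, dim(W∩ker Π)≤e^{S−δm}. Since Π has rank M₀, we conclude that dim W≤e^{S−δm}+e^{S−d+1}. As m≍d, this proves the proposition. ∎

Let (φ_k) be an orthonormal basis of W, and define

$$\hat F=\sum_k\Big(\frac1n\sum_{j=1}^nY_j\varphi_k(X_j)\Big)\varphi_k .$$

The coefficients are unbiased, so

$$\mathbb E\|\hat F-F\|^2\le\operatorname{dist}^2(F,W\otimes\mathcal Y)+(B^2+\operatorname{tr}\Upsilon)\frac{\dim W}n .$$

Under (5), the last term is at most Ce^{−c_δd+o(d)}/T=o(1/T). Letting δ↓0 gives limsup √T·R_n≤1.

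## 5. The lower bound

As in Pinsker's argument, we use a Gaussian prior that nearly lies in the class. Throughout this section the design is arbitrary, and independent of the errors and the prior.

### 5.1 A radial kernel with flat spectrum

**Lemma 7.** *Fix c>1. There are an integer K and κ>0 with the following property. Put D=Kd and α=e^{−S−κd}. Let w_1≥w_2≥… be the nonzero eigenvalues on L²(μ) of the kernel*

$$k(x,y)=\exp\Big(-\frac{cT}2\sum_{i\le D}p_i(x_i-y_i)^2\Big).$$

*Then ∑w_j=1, and ∑_{w_j>α}w_j→0 as T→∞.*

*Proof.* By Lemma 4(b), the eigenvalues are the masses of the product law ⊗_{i≤D}π_{ct_i}. Draw an index j with probability w_j. By (2) and Lemma 5, the variable −log w_j has variance at most C∑min(1,t_i^θ)≤Cd. Its mean is

$$\sum_{i\le D}G(ct_i)\ge S+m\log c-CK^{1-a\theta}d .$$

For K large and κ small, this is at least S+2κd. Chebyshev's inequality finishes the proof. ∎

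In particular w_1→0, and

$$\sum_{j\le n}w_j\le o(1)+n\alpha .\tag{9}$$

### 5.2 The Gaussian field is nearly Lipschitz

We use two standard facts about centred Gaussian processes [4, 12].

* (Sudakov–Fernique.) If the increments of one process have no larger variance than those of another, its expected supremum is no larger.
* The variance of the supremum is at most the supremum of the variances.

**Lemma 8.** *For each η>0 there are M and η₀∈(0,1) with the following property. Let f_1,…,f_J be independent centred Gaussian fields on ℝ^D with covariance exp(−|y−y′|_p²/2). Put*

$$Z=J^{-1/2}(f_1,\dots,f_J),\qquad\rho=\max_{i\le D}p_i,\qquad\sigma=J^{-1}\sum_{i\le D}p_i .$$

*Suppose max(ρ,σ)≤1 and min(ρ,σ)≤η₀. Let 𝒞 be the set of (1+η)-Lipschitz maps ℝ^D→ℝ^J bounded by M. Then, for every probability measure ν on ℝ^D,*

$$\mathbb E\operatorname{dist}^2_{L^2(\nu)}(Z,\mathcal C)\le\eta^2 .$$

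*Proof.* The fields are smooth and stationary. Put r=2M and Λ=sup_{|y|≤r}‖DZ(y)‖_op. We first bound EΛ by a comparison argument of Chevet–Gordon type.

Let ζ(y,v)=∂_v f_1(y) for |y|≤r and |v|≤1. Then Eζ²≤ρ. For a unit vector b∈ℝ^J, let Ξ(b,y,v)=∑b_j∂_v f_j(y). With primes denoting a second parameter value,

$$\mathbb E(\Xi-\Xi')^2=\mathbb E(\zeta-\zeta')^2+|b-b'|^2\,\mathbb E\zeta\zeta'\le\mathbb E(\zeta-\zeta')^2+\rho|b-b'|^2 .$$

By Sudakov–Fernique, √J·EΛ≤E sup ζ+√(ρJ).

Next, E sup_v ζ(0,v)≤√(Jσ). Put Δ(y,v)=ζ(y,v)−ζ(0,v). Differentiating the covariance gives E(∂_v∂_{v′}f_1)²≤3|v|_p²|v′|_p². Integrating along segments, we obtain

$$\mathbb E(\Delta-\Delta')^2\le6\rho\big(r^2|v-v'|_p^2+|y-y'|_p^2\big).$$

Compare Δ with the process √(6ρ)(r⟨χ,v⟩+⟨χ′,y⟩), where χ and χ′ are independent N(0,diag p) vectors. This gives E sup Δ≤5r√(ρJσ). Altogether,

$$\mathbb E\Lambda\le\sqrt\rho+\sqrt\sigma+5r\sqrt{\rho\sigma}\le1+(1+5r)\sqrt{\eta_0},\qquad\operatorname{Var}\Lambda\le\rho/J\le\eta_0 .\tag{10}$$

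Call a point y *good* if |Z(y)|≤M and ‖DZ‖_op≤1+η on the ball of radius 2M about y. The restriction of Z to the good points is (1+η)-Lipschitz. For two good points within distance 2M this follows from the derivative bound, and for points farther apart it follows from the bound on |Z|.

Extend this restriction to ℝ^D with the same Lipschitz constant by Kirszbraun's theorem [6], and project the values onto the ball of radius M. (Use the zero map if no point is good.) The result lies in 𝒞 and equals Z at every good point. By stationarity and E|Z(0)|⁴≤3,

$$\mathbb E\operatorname{dist}^2(Z,\mathcal C)\le\mathbb E\big[(|Z(0)|+M)^2;\ 0\text{ is not good}\big]\le\frac{12}{M^2}+4M^2\,\mathbb P(\Lambda>1+\eta).$$

Choose M large. Then choose η₀ small, using (10) and Chebyshev's inequality. ∎

### 5.3 The case q<∞, or q=∞ with log(1/υ_j)=o(j)

Fix c>1 and η>0. Take D and α from Lemma 7, and M and η₀ from Lemma 8.

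* If q<∞, let J=q. Then σ≤1, and ρ→0 by (3).
* If q=∞, let J=⌈D/η₀⌉. Then ρ=1 and σ≤η₀.

In both cases Lemma 8 applies for large T, and log(1/υ_J)=o(d). Identify ℝ^J with the span of the first J eigenvectors of Υ.

**The prior.** Put y(x)=√(cT)(x_1,…,x_D), and let ν be the law of y(X). The set 𝒞 is convex, and it is compact under locally uniform convergence. Since ν has full support, this topology agrees on 𝒞 with that of L²(ν). So the L²(ν)-nearest point Z^♭ of 𝒞 to Z is well defined and measurable. Put

$$\bar Z=Z\circ y,\qquad\varepsilon=\frac1{(1+\eta)\sqrt{cT}},\qquad F=\varepsilon\,Z^\flat\circ y .$$

For large T we have F∈𝓕, and E‖F/ε−Z̄‖≤η.

The Gaussian element Z̄ has covariance eigenvalues w_j/J, each repeated J times. Thus E‖Z̄‖²=1 and Var‖Z̄‖²≤2w_1→0, so E‖Z̄‖→1.

Split Z̄=Z_1+Z_2 spectrally, according to whether w_j>α or w_j≤α. Then E‖Z_1‖²→0, and the covariance of Z_2 has norm at most α.

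**The information in the data.** Let P be the joint law of Z and the data. Let P₀ be the corresponding law when Y_j=E_j. Since sup|F|≤M/√T, the formula for the divergence between shifted Gaussians gives

$$\mathrm{KL}(P\|P_0)\le\frac{nM^2}{2T\upsilon_J}.$$

By (5), α·KL(P‖P₀)≤e^{−κd+o(d)}→0.

Given an estimator F̂, let Θ=F̂/‖F̂‖, with Θ=0 if F̂=0. Under P₀ the data are independent of Z. So, given the data, ⟨Z_2,Θ⟩ is centred normal with variance at most α. Hence E_{P₀}exp(⟨Z_2,Θ⟩²/(4α))≤√2. The Donsker–Varadhan inequality E_Pφ≤KL(P‖P₀)+log E_{P₀}e^φ now yields

$$\mathbb E_P\langle Z_2,\Theta\rangle^2\le4\alpha\big(\mathrm{KL}(P\|P_0)+1\big)\to0 .$$

Thus E|⟨Z̄,Θ⟩|→0, uniformly over estimators and designs. Since F̂/ε is a multiple of Θ, we have ‖F̂/ε−Z̄‖≥‖Z̄‖−|⟨Z̄,Θ⟩|. Therefore

$$\mathbb E\|\hat F-F\|\ge\varepsilon\,(1-\eta-o(1)).$$

Letting η↓0 and c↓1 gives liminf √T·R_n≥1.

### 5.4 The case q=∞ with arbitrary noise

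Write the Mehler expansion of the kernel in Lemma 7 as k(x,y)=∑w_j e_j(x)e_j(y), with the e_j orthonormal in L²(μ). For an integer J>n, let φ(x)=(√w_j e_j(x))_{j≤J}∈ℝ^J⊂𝒴. Then

$$|\varphi(x)|\le1,\qquad|\varphi(x)-\varphi(y)|^2\le2-2k(x,y)\le cT|x-y|^2 .$$

Take F=(cT)^{−1/2}Oφ, where O is a Haar-distributed orthogonal matrix. For large T this map lies in 𝓕.

Condition on the design, and let Q be the projection onto the orthogonal complement of φ(X_1),…,φ(X_n) in ℝ^J. The matrices O and O(I−2Q) have the same law and produce the same data. By the triangle inequality, every estimator has conditional Bayes risk at least

$$(cT)^{-1/2}\|Q\varphi\|\ge(cT)^{-1/2}\Big(\sum_{n<j\le J}w_j\Big)^{1/2}.$$

Let J→∞, apply (9), and then let c↓1. We obtain, for any noise,

$$\log n\le S+o(d)\quad\Longrightarrow\quad\liminf\sqrt T\,R_n\ge1 .\tag{11}$$

If log(1/λ_j)=o(j), then T<1/λ_d gives log T=o(d). So (5) implies the hypothesis of (11). This completes the proof that R_n∼T^{−1/2} under (5).

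### 5.5 Widths

Let q=1 and S=log n. Proposition 6 gives the upper bound for the width. For the lower bound, use the prior of §5.3. By (9), the projection of Z̄ onto any n-dimensional subspace has expected squared norm at most ∑_{j≤n}w_j=o(1). So the expected distance from F to that subspace is at least ε(1−η−o(1)). Letting η↓0 and c↓1 completes the proof of Theorem 1. ∎

## 6. The explicit constants

**Proof of Corollary 2.** Suppose f is positive and decreasing, and x↦f(x^τ) is integrable on (0,∞). Comparing sums with integrals gives

$$\sum_if(z/\lambda_i)\sim(b/z)^{1/\tau}\int_0^\infty f(x^\tau)\,dx\qquad(z\to0).\tag{12}$$

For q=∞, take f(y)=G(1/y) and z=1/T. Since ∫₀^∞log(1+cx^{−τ})dx=πc^{1/τ}/sin(π/τ),

$$\int_0^\infty G(x^{-\tau})\,dx=\frac{4^{1/\tau}\pi}{2\sin(\pi/\tau)}\int_0^1(1-s^2)^{-1/\tau}ds=A_\tau .$$

Thus log n∼A_τ(bT_n)^{1/τ}, which is the first formula.

For q<∞, note that ψ(x^τ)>t exactly when x<G′(t)^{1/τ}. Fubini's theorem gives

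$$\int_0^\infty G(\psi(x^\tau))\,dx=I_\tau,\qquad\int_0^\infty g(\psi(x^\tau))\,dx=\int_0^\infty x^\tau\psi(x^\tau)\,dx=\frac{I_\tau}{\tau+1}.$$

Here I_τ is finite, because G′ grows logarithmically at 0 and G′(t)≤1/(2t). Put ℓ=(b/z)^{1/τ}. By (12) and (3),

$$S\sim I_\tau\ell,\qquad qT=\frac mz\sim\frac{I_\tau\ell^{\tau+1}}{(\tau+1)b}.$$

At T=T_n we have S∼log n. Eliminating ℓ gives the second formula. ∎

**Proof of Corollary 3.** The hypothesis gives λ_{2j}≤λ_j/4 for large j, so (D) holds.

Write h=h_n and k=k_n. The maximum exists because the terms tend to 0 as the index grows. Also k→∞, since any fixed index is eventually beaten by its successor.

Put Σ_j=½∑_{i≤j}log(λ_i/h²). The definition of h says that

$$\Sigma_j+\log h^{-2}\le\log n\quad\text{for all }j,\quad\text{with equality at }j=k.\tag{13}$$

Hence λ_k≥h²≥λ_{k+1}.

If q=∞, choose T=(eh)^{−2}. If q<∞, choose the T that corresponds to z=(eh)²/2. In both cases t_i=f(λ_i/h²) for a fixed continuous increasing function f, with f(0+)=0 and f(x)∼x/e² as x→∞. Therefore G(f(x))−½log x is bounded on [1,∞) and tends to 0 at infinity.

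Fix a small η>0 and split the indices into three ranges.

* For i≤(1−η)k, we have λ_i/h²→∞ uniformly. So g(t_i)=½+o(1) and G(t_i)=½log(λ_i/h²)+o(1).
* For i≥(1+η)k, we have t_i→0 uniformly. By (4) and G(t)≤Ct^θ, these indices contribute o(k) to S and to m.
* The remaining indices contribute O(ηk) to S−Σ_k and to m.

Letting η↓0 gives d∼k, m∼k/2 and S=Σ_k+o(k). For q<∞, (3) then gives T∼k/(qe²h²). In both cases log T=log h^{−2}+o(k), so (13) implies (5). This proves the two general formulas.

Now let λ_j=exp(−τj^ω). From λ_k≥h²≥λ_{k+1} and (13),

$$\log\frac1h\sim\frac\tau2k^\omega,\qquad\log n\sim\frac{\tau\omega}{2(\omega+1)}k^{\omega+1}.$$

This gives (1). For ω=1, substituting j=k+2 gives

$$\log h=\max_{j\ge3}\Big(\frac{3\tau}4-\frac{\tau j}4-\frac{\log n+\tau/2}j\Big)=\frac{3\tau}4-\sqrt{\tau\log n}+o(1),$$

and k∼2√(log n/τ). This gives the stated equivalent.

It remains to prove the two extensions of (1). Take T=T_n, which does not depend on Υ.

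*Fixed designs.* By (7), we can choose one point in each cell of the coarse partition so that the mean squared distance from X to the point of its cell is at most Cd²/T. Sample each point ⌊n/M₀⌋ times and use the average response on its cell. The mean squared error is at most

$$Cd^2/T+2\operatorname{tr}(\Upsilon)\,M_0/n\le C'd^2/T .$$

Since t_{d−1}≥1, we have d=O((log T)^{1/ω}), so the factor d² does not affect (1). The lower bound already covers fixed designs.

*Arbitrary Υ when q=∞.* The upper bounds did not use (N). By (11), the risk is at least (1−o(1))T′^{−1/2}, where S_∞(T′)=log n. The function v↦S_∞(e^v) is convex and superlinear, because its derivative m increases to infinity. Superlinearity gives S_∞(T′)∼S_∞(T_n). Convexity then gives log T′∼log T_n, and (1) follows. ∎

## 7. Scope

The results concern a known Gaussian input law, L² loss and Hilbert-valued noise. The questions in [2] are also posed for other product measures, other L^p losses and white noise, and those cases are not settled here. For fixed designs we have proved the lower bound of Theorem 1 and the logarithmic asymptotics (1), but not an asymptotic equivalent of the risk.
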